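\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{nonumtheorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Zeros of period polynomials and of modular forms]{The zeros of
period polynomials detect the equidistribution of zeros of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the zeros of modular forms of growing weight $k$, on any
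cofinite Fuchsian group, become equidistributed if and only if, for
most base points, all zeros of their period polynomials lie within
$o(1/k)$ of an explicit circle. When the form is symmetric in that
circle the zeros lie on it. For every cusp form, the circle property
holds at base points which carry almost all of the mass.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset\PSL(2,\R)$ be a Fuchsian group of finite covolume,
and let $f\neq0$ be a holomorphic modular form for $\Gamma$ of even
weight $k=w+2\ge4$. We write $\|f\|(z)=y^{k/2}|f(z)|$ for $z=x+iy$ in
the upper half plane $\HH$, and $d(z,z')$ for the hyperbolic distance.
By the valence formula $f$ has $k\,\mu(\Gamma\backslash\HH)$
inequivalent zeros, where $d\mu=dx\,dy/(4\pi y^2)$. The zeros of a
sequence $f_k$ of forms of weight $k\to\infty$ are said to
\emph{equidistribute} if
$$
\frac1k\sum_{f_k(a)=0}\phi(a)\longrightarrow\int_{\HH}\phi\,d\mu
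\qquad\text{for all }\phi\in C_c(\HH).
$$
This fails for the Eisenstein series of $\PSL(2,\Z)$, whose zeros are
confined to the translates of an arc \cite{RS-D}. For cuspidal
eigenforms it is a consequence of holomorphic quantum unique
ergodicity (QUE).

\begin{nonumtheorem}[Holowinsky and Soundararajan \cite{HS}, Rudnick \cite{Rud}]
The zeros of any sequence of cuspidal Hecke eigenforms for
$\PSL(2,\Z)$ of weight tending to infinity equidistribute.
\end{nonumtheorem}

Prompted by this theorem, Conrey, Farmer and Imamoglu \cite{CFI} asked
what happens on the other side of the Eichler--Shimura isomorphism.
They found that for the same eigenforms the odd part of the period
polynomial $\int_0^{i\infty}f(\tau)(\tau-X)^w\,d\tau$ has only five
zeros off the unit circle. Statements of this kind are now called
Riemann hypotheses for period polynomials.

\begin{nonumtheorem}[El-Guindy and Raji \cite{ER}; Jin, Ma, Ono and
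Soundararajan \cite{JMOS}]
If $f$ is a newform of even weight $k\ge4$ for $\Gamma_0(N)$, then all
zeros of its period polynomial lie on the circle $|X|=N^{-1/2}$.
\end{nonumtheorem}

There are versions for the even and odd parts \cite{KMRX}, for motivic
$L$-functions \cite{LMT}, for Hilbert modular forms \cite{BRW}, and for
certain combinations of eigenforms \cite{CR}; see also the survey
\cite{DR}. Nordentoft \cite{N} fixed the form and varied the cusp, and
Jin \cite{J} has approached the subject through the strip which
contains the zeros of the $L$-function. These works rest on Dirichlet
series. They give no information when $\Gamma$ has no cusps, and they
leave the relation between the two theorems above as an analogy.

The purpose of this paper is to turn that analogy into an equivalence.
To do so we return to Eichler's definition \cite{E}, in which the base
point is any point of $\HH$. For $z\ne z'$ in $\HH$ put
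$$
r_f(z,z';X)=\int_z^{z'}f(\tau)(\tau-X)^w\,d\tau .
$$
For each base point $z$, the period polynomials $r_f(z,\gamma z;X)$,
$\gamma\in\Gamma$, form a cocycle which represents the Eichler--Shimura
class of $f$. The role of the unit circle is taken by the circle
$C(z,z')$ on the Riemann sphere given by
\begin{equation}\label{eqn:B}
|B|=1,\qquad B=B(X)=\sqrt{\frac{\im z}{\im z'}}\;\frac{z'-X}{z-X}.
\end{equation}
It meets $\HH$ in the perpendicular bisector of $z$ and $z'$. Thus the
sides of the Dirichlet fundamental domain with center $z$ lie on the
circles $C(z,\gamma z)$.

We regard $r_f(z,z';X)$ as having $w$ zeros $X_1,\dots,X_w$ on the
sphere, and we put
$$
D_f(z,z')=k\max_j\bigl|\log|B(X_j)|\bigr|,
$$
with $D_f=\infty$ if the polynomial is zero. This measures the largest
distance from a zero to the circle, on the scale $1/k$ of the mean
spacing. Our main result is

\begin{theorem}\label{mainth}
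Let $f_k$ be a sequence of nonzero modular forms for $\Gamma$ of weight
$k\to\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] The zeros of $f_k$ equidistribute.
\item[(b)] For every $\gamma\ne1$ in $\Gamma$, the function
$z\mapsto D_{f_k}(z,\gamma z)$ tends to $0$ in measure on compact
subsets of $\HH$.
\item[(c)] The same holds for one hyperbolic $\gamma\in\Gamma$.
\end{enumerate}
\end{theorem}

In particular (b) holds for the cuspidal Hecke eigenforms of level one.
It fails, for every hyperbolic $\gamma$, for the Eisenstein series and
for the powers of $\Delta$.

As in the classical case, it takes a functional equation to put the
zeros exactly on the circle. Call a circle $C$ orthogonal to $\R$ a
\emph{mirror} of $f$ if the reflection $z\mapsto z^*$ in $C$ preserves
$\|f\|$. Note that $C(z,z^*)=C$.

\begin{theorem}\label{thm:mirror}
Suppose that the zeros of $f_k$ equidistribute and that $C$ is a mirror
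of every $f_k$.
\begin{enumerate}
\item[(i)] Let $I$ be a compact geodesic segment disjoint from $C$. For
$z\in I$ outside a set of length $o(1)$, all zeros of
$r_{f_k}(z,z^*;X)$ are simple and lie on $C$.
\item[(ii)] For every fixed $z\in\HH\setminus C$, all but $o(k)$ zeros
of $r_{f_k}(z,z^*;X)$ lie on $C$.
\end{enumerate}
\end{theorem}

A normalized Hecke eigenform of level one has real coefficients, so the
unit circle is one of its mirrors. Hence we have, unconditionally,

\begin{corollary}\label{cor:hecke}
Let $f$ run through cuspidal Hecke eigenforms for $\PSL(2,\Z)$ of
weight $k\to\infty$. For $t\in(0,1)$ outside a set of measure $o(1)$,
all zeros of
$$
\int_{it}^{i/t}f(\tau)(\tau-X)^{k-2}\,d\tau
$$
are simple and lie on the unit circle. For every fixed $t\in(0,1)$, all
but $o(k)$ of the zeros lie on the unit circle.
\end{corollary}

The polynomial of \cite{CFI} and \cite{ER} is the limiting case $t=0$.
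In the same way, if $\gamma=\left(\begin{smallmatrix}a&b\\c&a
\end{smallmatrix}\right)\in\SL(2,\Z)$ and $c\neq0$, then for most $y$
the zeros of $r_f(iy,\gamma(iy);X)$ lie on $|cX-a|=1$. The exceptional
set in the corollary cannot be dispensed with; see
Remark~\ref{rem:sharp}.

For forms whose zeros do not equidistribute, the circle property
survives wherever the form has its mass. If $f$ is a cusp form (no
condition when $\Gamma$ is cocompact), let $m_f$ be the probability
measure on $\Gamma\backslash\HH$ proportional to $\|f\|^2d\mu$.

\begin{theorem}\label{thm:all}
For every $d_0>0$ there are $\eps_0,A>0$ with the following property.
Let $f\ne0$ be any cusp form of weight $k$ for any $\Gamma$, and let
$2\le M\le\eps_0\sqrt k$. There is a $\Gamma$-invariant set of base
points $z$, of $m_f$-measure at least $1-2M^{-2}$ and containing every
global maximum of $\|f\|$, such that for all $\gamma\in\Gamma$ with
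$d(z,\gamma z)\ge d_0$ the zeros of $r_f(z,\gamma z;X)$ are simple and
$$
D_f(z,\gamma z)\le AM/\sqrt k .
$$
For the same $z$, and every mirror $C$ of $f$ with $d(z,z^*)\ge d_0$,
all zeros of $r_f(z,z^*;X)$ are simple and lie on $C$.
\end{theorem}

This applies to compact Shimura curves, to noncongruence subgroups and
to nonarithmetic groups. We stress that all our results concern large
weight and base points in $\HH$. They do not contain the theorems in
which the base point is a cusp, and they give no new case of QUE.

In Section~\ref{sec:local} we follow the plan of \cite{CFI} and
\cite{JMOS} (see also \cite{LS}): the polynomial is cut into two
reciprocal halves, and each half is compared with an explicit function.
Here that function is rational, where in those papers it is a sine or
an exponential, and a local bound for $\|f\|$ replaces Deligne's
theorem. In Section~\ref{sec:direct} we obtain this bound from
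equidistribution, using the potential theory of Shiffman and Zelditch
\cite{SZ} and Rudnick \cite{Rud}. The converse, in
Section~\ref{sec:converse}, comes from differentiating the period
polynomial with respect to its base point.

\section{Period polynomials at a regular base point}\label{sec:local}

We say that $z\in\HH$ is \emph{$(\eps,R)$-regular} for $f$ if
$$
\|f\|(\tau)\le\|f\|(z)\,e^{\eps k\,d(\tau,z)}
\qquad\text{whenever } d(\tau,z)\le R .
$$
Here $0<R\le\infty$, and necessarily $f(z)\ne0$. We will use the
expansion of $f$ about $z$,
$$
g_z(\zeta)=\frac{y^{k/2}}{(1-\zeta)^{k}}\,
f\Bigl(\frac{z-\bar z\zeta}{1-\zeta}\Bigr)=\sum_{n\ge0}a_n(z)\zeta^n,
\qquad|\zeta|<1 .
$$
With $\tau=(z-\bar z\zeta)/(1-\zeta)$ we have
\begin{equation}\label{eqn:g}
(1-|\zeta|^2)^{k/2}|g_z(\zeta)|=\|f\|(\tau),\qquad
|\zeta|=\tanh\tfrac12d(\tau,z).
\end{equation}
We also put $b_n=\binom{k+n-1}{n}$, so that $\sum b_nt^n=(1-t)^{-k}$.

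For $\sigma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
\in\SL(2,\R)$ a change of variable gives
$$
r_{f|_k\sigma}(z,z';X)=(cX+d)^w\,r_f(\sigma z,\sigma z';\sigma X),
$$
and $|B|$ is unchanged when $\sigma$ is applied to $z$, $z'$ and $X$.
So we may suppose that $z=ie^{-h}$ and $z'=ie^{h}$, where
$2h=d(z,z')$. Then $C(z,z')$ is the unit circle. Write
$\tau=ie^{2s-h}$ with $0\le s\le h$, and
$$
F(s)=(\im\tau)^{k/2}f(\tau),\qquad
\ell(s)=\frac{\tau-X}{\sqrt{\im\tau}}=ie^{s-h/2}-Xe^{h/2-s}.
$$
Directly from the definitions,
\begin{equation}\label{eqn:Fg}
F(s)=\frac{g_z(\tanh s)}{\cosh^k s},\qquad
F(h-s)=\frac{g_{z'}(-\tanh s)}{\cosh^k s}.
\end{equation}
Since $\ell''=\ell$ and $B=\ell(h)/\ell(0)$, we have
$\ell(s)=\ell(0)K(s,B)$, where
$$
K(s,B)=\frac{\sinh(h-s)+B\sinh s}{\sinh h}=\cosh s-\eta\sinh s,
\qquad \eta=\eta(B)=\frac{\cosh h-B}{\sinh h}.
$$
Therefore
$$
r_f(z,z';X)=2i\,\ell(0)^w\,p(B),\qquad p(B)=\int_0^hF(s)K(s,B)^w\,ds,
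$$
and the numbers $B(X_j)$ are the zeros of $p$. As
$K(h-s,B)=BK(s,1/B)$, cutting the path at its midpoint gives
\begin{equation}\label{eqn:split}
p(B)=q(B)+B^w\tilde q(1/B),
\end{equation}
where
$$
q(B)=\int_0^{h/2}F(s)K(s,B)^w\,ds,\qquad
\tilde q(B)=\int_0^{h/2}F(h-s)K(s,B)^w\,ds .
$$

Suppose that the unit circle is a mirror of $f$. Then the holomorphic
functions $f(\tau)$ and $\tau^{-k}\overline{f(1/\bar\tau)}$ have the
same modulus, so they are proportional. It follows that
$F(h-s)=\kappa\overline{F(s)}$ with $|\kappa|=1$, and that
\begin{equation}\label{eqn:rec}
p(B)=q(B)+\kappa B^w\,\overline{q(1/\bar B)}
=\kappa B^w\,\overline{p(1/\bar B)} .
\end{equation}

For the rest of this section we fix $d_0=2h_0>0$ and assume $h\ge h_0$.
Implied constants depend only on $d_0$.

\begin{lemma}\label{lemma:K}
Let $\rho=\sqrt{\cosh(h_0/2)}$ and $c=h_0^{-1}\log\cosh(h_0/2)$. For
$|B|\le\rho$ and $0\le s\le h/2$ we have
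$$
|K(s,B)|\le e^{-cs},\qquad \re\eta\ge c,\qquad \eta\ll1 .
$$
\end{lemma}

\begin{proof}
Clearly $|K(s,B)|\le K(s,\rho)$ and $\re\eta(B)\ge\eta(\rho)$. Since
$0<\eta(\rho)<1$, the function $K(s,\rho)$ is a positive combination of
$e^s$ and $e^{-s}$, so its logarithm is convex. Moreover $K(0,\rho)=1$
and
$$
K(h/2,\rho)=\frac{1+\rho}{2\cosh(h/2)}\le\cosh(h/2)^{-1/2}.
$$
Hence $\log K(s,\rho)\le-sh^{-1}\log\cosh(h/2)\le-cs$. Differentiating
at $s=0$ gives $\eta(\rho)\ge c$. The last bound is immediate.
\end{proof}

\begin{lemma}\label{lemma:local}
There is $\eps_0=\eps_0(d_0)>0$ such that the following holds. Suppose
that $d(z,z')=2h\ge d_0$, that $\|f\|(z)=\|f\|(z')$, and that $z$ and
$z'$ are $(\eps,2h)$-regular with $k^{-1/2}\le\eps\le\eps_0$. Then the
zeros of $r_f(z,z';X)$ are simple and $D_f(z,z')\ll\eps$. If $C(z,z')$
is a mirror of $f$, they all lie on $C(z,z')$.
\end{lemma}

\begin{proof}
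Put $s_0=1/(\eps k)$, so that $s_0\le\eps$ and $ks_0^2\le1$. By
\eqref{eqn:g} and regularity, $g_z(\zeta)/g_z(0)\ll1$ for
$|\zeta|\le s_0$. Schwarz's lemma gives
$g_z(\zeta)/g_z(0)=1+O(\eps k|\zeta|)$ in that disc. Also
$\cosh^{-k}s=1+O(\eps ks)$ for $s\le s_0$. By \eqref{eqn:Fg} for
$s\le s_0$, and directly by regularity for $s\ge s_0$, we obtain
\begin{equation}\label{eqn:Fest}
\frac{F(s)}{F(0)}-1\ll\eps ks\,e^{2\eps ks},\qquad 0\le s\le h/2 .
\end{equation}

Let $|B|\le\rho$. By Lemma~\ref{lemma:K}, both $K(s,B)$ and
$e^{-\eta s}$ are at most $e^{-cs}$ in absolute value, and their
difference is $O(s^2)$. Hence
$K^w-e^{-w\eta s}\ll ws^2e^{-c(w-1)s}$, and
$$
\int_0^{h/2}K(s,B)^w\,ds=\frac1{w\eta}+O(k^{-2}).
$$
If $\eps_0\le c/8$, the integral of the right side of \eqref{eqn:Fest}
against $e^{-cws}$ is $O(\eps/k)$. The same reasoning applies at $z'$.
Thus for $|B|\le\rho$,
\begin{equation}\label{eqn:q}
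q(B)=\frac{F(0)}{w\eta(B)}\bigl(1+O(\eps)\bigr),\qquad
\tilde q(B)=\frac{F(h)}{w\eta(B)}\bigl(1+O(\eps)\bigr).
\end{equation}

Write $F(h)/F(0)=-e^{i\alpha}$ with $\alpha$ real, and
$B=e^{i\varphi}$ with $|\im\varphi|<\log\rho$. By \eqref{eqn:split} and
\eqref{eqn:q}, $p(B)=0$ if and only if
$\Theta(\varphi)+E(\varphi)\in2\pi\Z$, where $E\ll\eps$ is holomorphic
and
$$
\Theta(\varphi)=w\varphi+\alpha-i\log\eta(e^{i\varphi})
+i\log\eta(e^{-i\varphi}).
$$
The function $\Theta$ is real on $\R$ and satisfies $\Theta'=w+O(1)$
and $\Theta(\varphi+2\pi)=\Theta(\varphi)+2\pi w$. Since
$k\ge\eps_0^{-2}$ is large, there are, modulo $2\pi$, exactly $w$ real
points $\varphi_j$ with $\Theta(\varphi_j)\in2\pi\Z$, and their
spacings are $2\pi/w+O(k^{-2})$.

Let $A_1$ be a large constant. If $\eps_0$ is small, the discs
$|\varphi-\varphi_j|<A_1\eps/k$ are disjoint, and by Rouch\'e's theorem
each contains exactly one zero of $\Theta+E-\Theta(\varphi_j)$. This
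accounts for all $w$ zeros of $p$. So they are simple and
$D_f(z,z')\ll\eps$. In the case of a mirror, \eqref{eqn:rec} shows that
the zeros are permuted by $\varphi\mapsto\bar\varphi$. Each disc is
stable under this map, so the zero in it is real.
\end{proof}

The proof shows that the zeros are also regularly spaced, as they are
in \cite{CFI}. It remains to find regular points.

\begin{lemma}\label{lemma:mass}
Let $f$ be a cusp form and $M\ge2$. The points which are not
$(M/\sqrt k,\infty)$-regular have $m_f$-measure at most $2M^{-2}$.
\end{lemma}

\begin{proof}
By \eqref{eqn:g}, the mean of $\|f\|^2$ over the hyperbolic circle
$|\zeta|=r$ about $z$ is $(1-r^2)^k\sum|a_n(z)|^2r^{2n}$. Taking such
means preserves the integral over $\Gamma\backslash\HH$. Comparing
powers of $r$, we find
$$
\int_{\Gamma\backslash\HH}|a_n|^2\,d\mu
=b_n\int_{\Gamma\backslash\HH}\|f\|^2\,d\mu .
$$
Hence $S(z)=\|f\|(z)^{-2}\sum_{n\ge1}|a_n(z)|^2/(n^2b_n)$ has mean
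$\pi^2/6$ with respect to $m_f$, and $S\le M^2$ outside a set of
measure at most $2M^{-2}$.

Suppose that $S(z)\le M^2$. Let $d(\tau,z)=2s$, $r=\tanh s$ and
$m=k\sinh^2s$. Differentiating the binomial series gives
$$
(1-r^2)^k\sum n^2b_nr^{2n}=m+(1+1/k)m^2 .
$$
So by \eqref{eqn:g} and the Cauchy--Schwarz inequality,
$$
\frac{\|f\|(\tau)}{\|f\|(z)}\le1+M\sqrt{m+2m^2}
\le\bigl(1+M\sqrt k\sinh s\bigr)^2
\le(1+\sinh s)^{2M\sqrt k}\le e^{2M\sqrt k\,s}.
$$
This is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Take the set of $(M/\sqrt k,\infty)$-regular points. It contains the
global maxima of $\|f\|$ and is stable under every isometry which
preserves $\|f\|$. Now apply Lemmas~\ref{lemma:mass}
and~\ref{lemma:local}.
\end{proof}

\section{Period polynomials of forms with equidistributed zeros}
\label{sec:direct}

We use the following facts about subharmonic functions on a domain in
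$\R^n$ \cite[Theorems 3.2.12 and 3.2.13]{Ho}. A sequence which is
locally uniformly bounded above either tends to $-\infty$ locally
uniformly or has a subsequence which converges in $\Lloc$. If
$v_k\to v$ in $\Lloc$, then $v$ may be taken to be subharmonic, the
first derivatives converge in $\Lloc$, and
\begin{equation}\label{eqn:hartogs}
\limsup_{k}\ \sup_{\Omega}\,(v_k-\phi)\le\sup_{\Omega}\,(v-\phi)
\end{equation}
for every compact $\Omega$ and continuous $\phi$.

Let $Y$ be the compact Riemann surface obtained by adding the cusps to
$\Gamma\backslash\HH$, and fix a smooth area form on $Y$. Put
$$
u_k=\frac1k\log\|f_k\|,\qquad
v_k=\frac1k\log|f_k|=u_k-\frac12\log y .
$$
Then $v_k$ is subharmonic on $\HH$ and $u_k$ is an integrable function
on $Y$. We scale $f_k$ so that $u_k$ has mean zero on $Y$. The first
lemma is standard (compare \cite{SZ} and \cite{Rud}).

\begin{lemma}\label{lemma:pot}
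The sequence $u_k$ is relatively compact in $\Lloc(\HH)$, and its limit
points are $\Gamma$-invariant and have mean zero on $Y$. The zeros of
$f_k$ equidistribute if and only if $u_k\to0$ in $\Lloc(\HH)$.
\end{lemma}

\begin{proof}
Let $Z_k$ be $1/k$ times the divisor of $f_k$ on $Y$, with the usual
weights at elliptic points and cusps. It is a positive measure with the
same total mass as $\mu$, and $\frac1{2\pi}\Delta u_k=Z_k-\mu$ on $Y$.
(Near a cusp $\log y$ is an iterated logarithm of the local parameter,
and contributes no point mass.) So
$$
u_k=\int_Y\mathcal G(\cdot,a)\,d(Z_k-\mu)(a),
$$
where $\mathcal G$ is the Green's function of $Y$. The map
$a\mapsto\mathcal G(\cdot,a)$ is continuous into $L^p(Y)$ for every
$p<\infty$. Hence along any subsequence on which $Z_k$ has a weak limit
$Z$, the $u_k$ converge in every $L^p(Y)$, and therefore in
$\Lloc(\HH)$. The limit is zero exactly when $Z=\mu$. As the total
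masses agree, $Z=\mu$ as soon as this holds away from the cusps.
\end{proof}

Suppose that $u_k\to0$. By \eqref{eqn:hartogs}, and because a supremum
is at least an average,
\begin{equation}\label{eqn:sup}
\sup_{d(\tau,z)\le R}u_k(\tau)\longrightarrow0
\end{equation}
for each fixed $R>0$, locally uniformly in $z$. Regularity asks for
more, namely control at all scales down to zero. We get it from the
following form of the weak type inequality of Boole and Loomis
\cite{Lo}.

\begin{lemma}\label{lemma:weak}
Let $\nu$ be a positive measure on $\C$ with finite support and total
mass $|\nu|$, and let $\Phi(\tau)=\int\log|\tau-a|\,d\nu(a)$. Let $L$
be a line and $\beta>0$. Then for $z\in L$ outside a set of length
$O(|\nu|/\beta)$, with an absolute implied constant,
$$
\Phi(\tau)\le\Phi(z)+2\beta|\tau-z|\qquad\text{for all }\tau\in\C .
$$
\end{lemma}

\begin{proof}
Take $L=\R$. Reflect the part of $\nu$ in $\HH$ into the lower half
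plane, to get a measure $\nu^-$ with potential $\Phi^-$. Let $z\in\R$
be outside the support. Then $\Phi(z)=\Phi^-(z)$ and
$\Phi(\tau)\le\Phi^-(\tau')$, where $\tau'=\re\tau+i|\tau-z|$. The
point $\tau'$ lies in the cone
$\Lambda_z=\{\zeta:|\re\zeta-z|\le\im\zeta\}$, and
$|\tau'-z|\le2|\tau-z|$. In $\HH$ we have $|\nabla\Phi^-|=|H|$, where
$$
H(\zeta)=i\int\frac{d\nu^-(a)}{\zeta-a},\qquad\re H>0 .
$$
So the inequality holds at $z$ unless $|H|>\beta$ somewhere in
$\Lambda_z\cap\HH$.

The harmonic function $\psi=\re\bigl(H/(H+\beta)\bigr)$ satisfies
$0<\psi<1$, and $\psi>1/2$ where $|H|>\beta$. It is the Poisson
integral of its boundary values, and
$$
\int_\R\psi(x)\,dx=\lim_{T\to\infty}\pi T\psi(iT)=\pi|\nu|/\beta .
$$
The nontangential maximal function of a Poisson integral is of weak
type $(1,1)$ \cite[Chapter I]{G}. Hence $\sup_{\Lambda_z}\psi>1/2$ only
on a set of length $O(|\nu|/\beta)$.
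\end{proof}

\begin{lemma}\label{lemma:regular}
Suppose that the zeros of $f_k$ equidistribute, and fix $\eps>0$ and
$R<\infty$. The set of points which are not $(\eps,R)$-regular for
$f_k$ meets each compact geodesic segment in length $o(1)$, and each
compact subset of $\HH$ in area $o(1)$.
\end{lemma}

\begin{proof}
The second assertion follows from the first, applied to vertical
segments, by dominated convergence. For the first we may conjugate
$\Gamma$ so that the segment $I$ is vertical. Implied constants depend
only on $I$.

Let $\delta>0$ be small and let $N$ be the Euclidean
$\delta$-neighborhood of $I$. Let $\nu_k$ be $1/k$ times the counting
measure of the zeros of $f_k$ in $N$, and let $\nu=\mu|_N$. Then
$\nu_k\to\nu$ weakly, so their potentials satisfy $\Phi_k\to\Phi$ in
$\Lloc$. Since $N$ has area $O(\delta)$, we have $|\nu|\ll\delta$ and
$|\nabla\Phi|\ll\sqrt\delta$.

The function $u_k-\Phi_k+\Phi$ is harmonic in $N$ and tends to $0$ in
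$\Lloc$. So its gradient tends to $0$ uniformly on the
$\delta/2$-neighborhood of $I$, and there
$|\nabla(u_k-\Phi_k)|\ll\sqrt\delta$ for large $k$. Apply
Lemma~\ref{lemma:weak} to $\nu_k$ with $\beta=\sqrt\delta$. For large
$k$, and for $z\in I$ outside a set of length $O(\sqrt\delta)$, we get
$$
u_k(\tau)\le u_k(z)+O(\sqrt\delta)\,|\tau-z|
\qquad\text{for }|\tau-z|\le\delta/2 .
$$
If $\delta$ is small in terms of $\eps$, there is therefore
$\delta_1>0$, independent of $k$ and $z$, such that for these $z$
\begin{equation}\label{eqn:reg}
u_k(\tau)\le u_k(z)+\eps\,d(\tau,z)
\end{equation}
whenever $d(\tau,z)\le\delta_1$.

Taking the supremum over $d(\tau,z)\le\delta_1/2$ and using
\eqref{eqn:sup}, we find $u_k(z)\ge-\eps\delta_1/2-o(1)$. On the other
hand $u_k(\tau)\le o(1)$ for $d(\tau,z)\le R$. So for large $k$ the
inequality \eqref{eqn:reg} also holds for $\delta_1\le d(\tau,z)\le R$,
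and $z$ is $(\eps,R)$-regular. Since $\delta$ can be arbitrarily small,
the lemma follows.
\end{proof}

For a fixed base point, which need not be regular, we use instead

\begin{lemma}\label{lemma:few}
Suppose that the zeros of $f_k$ equidistribute, and fix $z\ne z'$. Then
the polynomial $q$ in \eqref{eqn:split} has $o(k)$ zeros in $|B|\le1$.
\end{lemma}

\begin{proof}
Take $h_0=h$ in Lemma~\ref{lemma:K} and fix $1<\rho'<\rho$. By
\eqref{eqn:sup}, $|q|\le e^{o(k)}$ on $|B|\le\rho$. By Jensen's formula
it suffices to show that $\max_{|B|\le\rho'}|q|\ge e^{-o(k)}$. Suppose
to the contrary that, along a subsequence, this maximum is
exponentially small in $k$.

Consider, for $|\xi|<1$,
$$
G(\xi)=(w+1)\int_0^1g_z(t\xi)(1-t)^w\,dt
=\sum_{n\ge0}\frac{a_n(z)}{b_n}\,\xi^n .
$$
Since $(1-t)^2\le1-t^2|\xi|^2$, it follows from \eqref{eqn:g} and
\eqref{eqn:sup} that $|G|\le e^{o(k)}$ locally uniformly. Put
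$\theta=\tanh(h/2)$ and $\xi=1/\eta(B)$, so that $\xi=\theta$
corresponds to $B=-1$. Substituting $\zeta=\tanh s$ and using
\eqref{eqn:Fg}, we have for $\xi$ near $\theta$
$$
q(B)=\int_0^\theta g_z(\zeta)\Bigl(1-\frac\zeta\xi\Bigr)^wd\zeta
=\frac{\xi G(\xi)}{w+1}
-\int_\theta^\xi g_z(\zeta)\Bigl(1-\frac\zeta\xi\Bigr)^wd\zeta .
$$
The last integral is $O(e^{-k})$ on a small fixed disc about $\theta$.
So $G$ is exponentially small on such a disc. By the two constants
theorem there is $\beta>0$ with $|G|\le e^{-\beta k}$ on
$|\xi|\le1/2$. Hence $|a_n(z)|\le2^nb_ne^{-\beta k}$, and
$$
|g_z(\zeta)|\le e^{-\beta k}(1-2|\zeta|)^{-k}\qquad(|\zeta|<1/2).
$$
Then $u_k\le-\beta/2$ on a fixed neighborhood of $z$, which contradicts
\eqref{eqn:sup}.
\end{proof}

\begin{proof}[Proof that (a) implies (b) in Theorem \ref{mainth}]
It is enough to consider compact sets which avoid the fixed point of
$\gamma$ in $\HH$, if there is one. On such a set $d(z,\gamma z)$ lies
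between two positive constants $d_0$ and $R$. Let
$0<\eps\le\eps_0(d_0)$. By Lemma~\ref{lemma:regular}, outside a set of
area $o(1)$ the point $z$ is $(\eps,R)$-regular, and then so is
$\gamma z$. Lemma~\ref{lemma:local} gives
$D_{f_k}(z,\gamma z)\ll\eps$ for large $k$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mirror}]
Part (i) follows in the same way from Lemmas~\ref{lemma:regular}
and~\ref{lemma:local}, with $z'=z^*$.

For (ii), write $q=q_0\prod_{j=1}^m(B-\beta_j)$, where $|\beta_j|=1$
and $q_0$ has no zeros on the unit circle and $n$ zeros inside it. By
Lemma~\ref{lemma:few}, $m+n=o(k)$. On $B=e^{i\varphi}$ each factor
$B-\beta_j$ is a constant times $e^{i\varphi/2}$ times a real function.
So by \eqref{eqn:rec}, $p(e^{i\varphi})$ vanishes whenever
$$
\re\bigl(\kappa_1e^{i(m-w)\varphi/2}q_0(e^{i\varphi})\bigr)=0,
$$
for a suitable constant $\kappa_1\neq0$. As $\varphi$ runs from $0$ to
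$2\pi$, the argument of the expression in parentheses decreases by
$\pi(w-m-2n)$. This shows that $p\ne0$, and gives at least
$w-m-2n=w-o(k)$ zeros on the circle.
\end{proof}

\begin{remark}\label{rem:sharp}
Exceptional values of $t$ do occur in Corollary~\ref{cor:hecke}. Let
$f=\sum\lambda_f(n)n^{(k-1)/2}e^{2\pi in\tau}$ be a normalized
eigenform with $\lambda_f(2)\le-1$; such forms exist for all large $k$
by \cite{CDF}. After dividing $f$ by $(k/4\pi e)^{k/2}$, the $n$th term
of $y^{k/2}f$ has absolute value
$$
|\lambda_f(n)|\,n^{-1/2}\,(se^{1-s})^{k/2},\qquad s=4\pi ny/k .
$$
By Deligne's bound, $\|f\|\ll k$ everywhere. Moreover, for $n=1,2$, on
a fixed small hyperbolic disc about $z_n=ik/(4\pi n)$ the ratio of $f$
to its $n$th term is holomorphic and exponentially close to $1$. As
$se^{1-s}$ is largest at $s=1$, both $z_n$ are $(\eps,\infty)$-regular
for fixed $\eps$ and large $k$. By \eqref{eqn:split}, \eqref{eqn:q} and
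Cauchy's estimate for the top coefficient of $\tilde q$, the real
number $p(0)$ has the sign of $i^k\lambda_f(n)$ when $t=4\pi n/k$.
So $p(0)=0$ for some $t$ between $4\pi/k$ and $8\pi/k$. For this $t$
there is a zero at $X=i/t$, which is off the unit circle.
\end{remark}

\section{From period polynomials to equidistribution}
\label{sec:converse}

Since $\Gamma$ contains hyperbolic elements, (b) implies (c). We now
assume (c) and prove (a). By Lemma~\ref{lemma:pot} we may pass to a
subsequence along which $u_k\to u$ in $\Lloc$, and we have to show that
$u$ is constant. Let $v=u-\frac12\log y$ be the subharmonic limit of
the $v_k$.

Conjugating $\Gamma$, we may suppose that $\gamma z=\lambda^2z$ with
$\lambda>1$. Then \eqref{eqn:B} reads
$$
B=B(z,X)=\frac{\lambda z-X/\lambda}{z-X}.
$$
The circle $C_z=C(z,\gamma z)$ separates $0$ from $\infty$, and
$C_{tz}=tC_z$ for $t>0$. We write $X^*$ for the reflection of $X$ in
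$C_z$, so that $B(z,X^*)=1/\overline{B(z,X)}$.

The function $P_k(z,X)=r_{f_k}(z,\gamma z;X)$ is holomorphic on
$\HH\times\C$. By modularity,
\begin{equation}\label{eqn:Q}
Q_k(z,X):=\frac{\partial P_k}{\partial z}
=f_k(z)\bigl((\lambda z-X/\lambda)^w-(z-X)^w\bigr).
\end{equation}
Whatever $f_k$ may be, the zeros of the second factor lie on $C_z$. We
will compare $P_k$ with $Q_k$. Put $U_k=\frac1k\log|P_k|$ and
$$
W(z,X)=v(z)+\log\max\bigl(|z-X|,\,|\lambda z-X/\lambda|\bigr).
$$
By \eqref{eqn:Q}, $\frac1k\log|Q_k|\to W$ locally in measure. The
functions $U_k$ are plurisubharmonic and locally uniformly bounded
above. They do not tend to $-\infty$ locally uniformly, for then by
Cauchy's estimate so would $\frac1k\log|Q_k|$. So along a subsequence
\begin{equation}\label{eqn:U}
U_k\to U,\qquad
\frac{Q_k}{kP_k}=2\frac{\partial U_k}{\partial z}
\to2\frac{\partial U}{\partial z}
\end{equation}
in $\Lloc(\HH\times\C)$. Along a further subsequence, almost every $z$
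has the following properties: $v_k(z)\to v(z)>-\infty$,
$D_{f_k}(z,\gamma z)\to0$, and \eqref{eqn:U} holds pointwise, with
finite limits, for almost all $X$. We call such $z$ \emph{typical}.

\begin{lemma}\label{lemma:sym}
If $z$ is typical, then for almost all $X$
$$
\Bigl|\frac{Q_k}{P_k}(z,X^*)\Bigr|
=(1+o(1))\Bigl|\frac{Q_k}{P_k}(z,X)\Bigr| .
$$
\end{lemma}

\begin{proof}
As a function of $B$, the quotient $Q_k/P_k$ is a constant multiple of
$(B^w-1)/\prod_{j=1}^w(B-\beta_j)$, where $|\beta_j|=1+o(1/k)$. For
fixed $B$ off the unit circle, replacing each $\beta_j$ by
$\beta_j/|\beta_j|$ changes this by a factor $1+o(1)$. The lemma
follows, because $|1/\bar B-\beta|=|B-\beta|/|B|$ when $|\beta|=1$.
\end{proof}

The next lemma says that $P_k$ is not exponentially larger than its
derivative. The reason is that otherwise its zeros would stay put as
$z$ moves, whereas the circle $C_z$ does not.

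\begin{lemma}\label{lemma:UW}
We have $U=W$ almost everywhere.
\end{lemma}

\begin{proof}
Let $z$ be typical. The zeros of $P_k(z,\cdot)$ approach $C_z$, so the
functions $U_k(z,\cdot)$ are eventually harmonic and equicontinuous on
each compact subset of $\C\setminus C_z$. They therefore converge
locally uniformly there, and after a change on a null set the limit is
\begin{equation}\label{eqn:layer}
U(z,X)=c_z+\int\log|X-a|\,d\nu_z(a),
\end{equation}
with a constant $c_z$ and a probability measure $\nu_z$ on $C_z$.

Since $Q_k/(kP_k)$ has a finite limit, the function $(U-W)(z,\cdot)$ is
nonnegative. It is harmonic on each side of $C_z$, and by
Lemma~\ref{lemma:sym} it is invariant under $X\mapsto X^*$. Hence it is
either identically zero or positive on all of $\C\setminus C_z$.

For almost every typical $z_0$, the point $tz_0$ is typical for almost
all $t>0$. Suppose that the second alternative holds at such a $z_0$.
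Let $\Omega$ be the union of two small closed discs, one on each side
of $C_{z_0}$. By \eqref{eqn:Q}, \eqref{eqn:hartogs} and the upper
semicontinuity of $v$, there are $\beta>0$ and a disc $V$ about $z_0$
such that for large $k$
$$
|Q_k(z,X)|\le e^{-\beta k}|P_k(z_0,X)|\qquad(z\in V,\ X\in\Omega).
$$
Integrating in $z$ gives $P_k(z,X)=(1+o(1))P_k(z_0,X)$ on
$V\times\Omega$.

Choose a typical $z_1=tz_0\in V$ with $t>1$. The circles $C_{z_0}$ and
$C_{z_1}=tC_{z_0}$ are disjoint, and for $t$ close to $1$ the closed
ring between them misses $\Omega$. By \eqref{eqn:layer}, the function
$$
\Psi(X)=U(z_1,X)-U(z_0,X)
=\mathrm{const}+\int\log|X-a|\,d(\nu_{z_1}-\nu_{z_0})(a)
$$
is harmonic on both components of the complement of this ring in the
sphere. It vanishes on $\Omega$, and hence on both components.

As $\nu_{z_1}-\nu_{z_0}$ has total mass zero, the shape of this formula
is preserved by a M\"obius change of the variable $X$. So we may assume
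that the two circles are $|X|=\rho_0$ and $|X|=\rho_1$ with
$\rho_0\neq\rho_1$. But then
$\Psi(0)-\Psi(\infty)=\log(\rho_1/\rho_0)\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof that (c) implies (a) in Theorem \ref{mainth}]
Put $\Lambda=\lambda-1/\lambda$. From the definition of $B$,
$$
\frac{\Lambda z}{z-X}=B-\frac1\lambda,\qquad
\frac{\Lambda\lambda z}{\lambda z-X/\lambda}=\lambda-\frac1B .
$$
Let $T(z)=2\Lambda z\,\partial v/\partial z$. By \eqref{eqn:U} and
Lemma~\ref{lemma:UW}, almost everywhere
$$
\lim_k\ \Lambda z\,\frac{Q_k}{kP_k}
=2\Lambda z\,\frac{\partial W}{\partial z}=
\begin{cases}
T(z)+B-1/\lambda&\text{if }|B|<1,\\
T(z)+\lambda-1/B&\text{if }|B|>1.
\end{cases}
$$
Lemma~\ref{lemma:sym} now shows that for almost every $z$,
$$
|T(z)+B-1/\lambda|=|T(z)+\lambda-\bar B|
$$
for almost all $B$ in the unit disc. Thus almost every point of the
disc is equidistant from $1/\lambda-T(z)$ and
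$\lambda+\overline{T(z)}$. These two points must coincide, so
$2\re T(z)=-\Lambda$. In other words
$$
\Bigl(x\frac\partial{\partial x}+y\frac\partial{\partial y}\Bigr)v
=-\frac12,\qquad\text{that is,}\qquad
\Bigl(x\frac\partial{\partial x}+y\frac\partial{\partial y}\Bigr)u=0 .
$$
The first derivatives of $u$ are locally integrable, so $u$ is
invariant under all dilations.

The stabilizer of $u\in\Lloc(\HH)$ in $\PSL(2,\R)$ is therefore a
closed subgroup of positive dimension which contains $\Gamma$. Its Lie
algebra is nonzero and stable under conjugation by $\Gamma$. Since
$\Gamma$ is Zariski dense, this Lie algebra is an ideal, and hence is
all of $\mathfrak{sl}(2,\R)$. So $u$ is constant. Having mean zero, it
vanishes, and Lemma~\ref{lemma:pot} shows that the zeros of $f_k$
equidistribute.
\end{proof}

\end{document}
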